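\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\title{Universal Shear Bands and Bottom Friction in a 2D Granular Couette Shear Device}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the slow, steady shear of disks between a rotating wheel and a fixed ring. Instead of choosing one constitutive model, we treat a general class of rate-independent nonlocal flow rules, which may be nonlinear and of any finite range. We prove that the steady state is unique and that, for a small stress gradient $\sigma$, every wheel belongs to exactly one of three classes. In the first, the shear band is pinned and decays exponentially. In the other two, its width grows as $\sigma^{-1/3}$, the excess wall stress is proportional to $\sigma^{2/3}$, and the shear rate is a power of the Airy function. The nonlocal part of the rule then enters through only two constants. With a slip law at the wheel, we also prove that bottom friction makes the grain velocity vanish continuously at a critical pressure and cuts off the flow at a finite radius. This gives a mechanism for two experimental features that earlier simulations missed. The work is analytical and contains no new data.
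\end{abstract}

\maketitle

\section{Introduction}

The study of sheared grains goes back to Reynolds and his discovery of dilatancy \cite{reynolds}. A century later, Couette cells filled with photoelastic disks made it possible to follow every grain in a shear band \cite{veje,howell}. L\"atzel, Luding, Herrmann, Howell and Behringer \cite{source} compared such an experiment with a closely matched molecular dynamics simulation. Both gave a rate-independent band, 5--6 diameters wide, with a nearly exponential velocity profile.

Two discrepancies remained. In the experiment, the velocity next to the wheel went to zero as the packing fraction was lowered to a critical value, while the simulated velocity changed much less. The measured profile also bent downward at the edge of the band. Bottom friction and wall roughness were suggested as causes, without a derivation.

A comparison in one cell also cannot tell which features of the band are general. Profiles have been fitted by exponentials, by Gaussians and by their product \cite{veje,mueth,koval}. Here we determine all the limiting profiles that a broad class of flow rules can produce.

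The key results are as follows. Let $R$ be the radius of the wheel, $d$ the grain diameter, $P$ the pressure, $\mu_s$ the bulk friction coefficient and $f$ the bottom drag per unit area. Curvature and drag combine into one parameter,
\begin{equation}
\sigma=2\mu_s d/R+\beta,\qquad \beta=fd/P . \label{sigma}
\end{equation}
As $\sigma\to0$, the band either stays pinned to the wheel or takes the shape
\begin{equation}
V_{p,z}(x)=\frac{\int_{x+z}^\infty \Ai(t)^p\,dt}{\int_z^\infty \Ai(t)^p\,dt},
\qquad x=\frac{r-R}{\ell}, \label{V}
\end{equation}
with $\ell=d(A^2/\sigma)^{1/3}$. Here $A$ and $p$ are bulk constants. Whatever the details of the wheel, $z$ is either the first zero of $\Ai'$, $z_N\approx-1.0188$, or the first zero of $\Ai$, $z_D\approx-2.3381$. In a cell of any size, the velocities depend on the pressure only through $\beta$.

\subsection{Models}

Many nonlocal rheologies have been proposed \cite{bocquet,pouliquen,kk,bouzid,kim}, and the choice between them is still debated \cite{alessio,trulsson}. Their exponential creep tails do not distinguish them \cite{bouzid}.

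The closest analytical results each concern a single model. Mohan, Rao and Nott \cite{mohan} found, in a Cosserat theory, a size-independent band at smooth walls and a cube-root law at fully rough walls. Kamrin and Henann \cite{kh} and Liu and Henann \cite{liu} obtained flow thresholds of the granular fluidity model from linear eigenvalue problems, the latter including annular shear. Airy limits of linear transfer operators are known from wetting \cite{ioffe}. For a linear rule, our three classes correspond to the familiar cases of a half-line Schr\"odinger operator: a bound state, a zero-energy resonance, or neither.

Thus neither the exponent $1/3$ nor the Airy function is new. What is new, to our knowledge, is the complete classification for nonlinear rules with general wall laws, where no linear eigenvalue problem is available, together with the family (\ref{V}). Bottom friction has been included in nonlocal fits through an empirical stress profile \cite{tang,fazelpour}. We know of no earlier derivation of its consequences in Sec.~\ref{sec:nu}.

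The proofs borrow ideas from nonlinear Perron--Frobenius theory \cite{gaubert}, the rescaling method for a priori bounds \cite{pqs}, and Doeblin's contraction argument.

\subsection{Overview of the paper}

Section~\ref{sec:setup} gives the force balance and Sec.~\ref{sec:rule} the assumptions on the material. The steady state and its shape are derived in Sec.~\ref{sec:steady}. Wheels are classified in Sec.~\ref{sec:wheel}, and the density dependence is treated in Sec.~\ref{sec:nu}.

\section{Setup and Force Balance}
\label{sec:setup}

Circles of radius $r_n=R+nd$, $0\le n\le N$, divide the gap into layers. Layer $n$ lies between $r_{n-1}$ and $r_n$. It has mean angular velocity $\omega_n$ and velocity $v_n=r_{n-1}\omega_n$, and the outer ring has $\omega_{N+1}=0$. The wheel turns at rate $\Omega$. We consider flows whose shear rates $s_n=r_n(\omega_n-\omega_{n+1})/d$ are nonnegative and not all zero, so that
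\begin{equation}
v_n=d\sum_{m\ge n}\frac{r_{n-1}}{r_m}\,s_m . \label{v}
\end{equation}

Inertia is neglected and $P$ is taken to be uniform, as found approximately in simulations \cite{koval}. The shear stress on circle $n$ is $\mu_nP$, and $\mu_w=\mu_0$ refers to the wheel. Torque balance on a moving layer reads
\[
P(r_{n-1}^2\mu_{n-1}-r_n^2\mu_n)=\tfrac13 f\,(r_n^3-r_{n-1}^3).
\]
For a layer at rest, the right side only bounds the modulus of the left.

In the rules below, $s_n=0$ exactly when $\mu_n=0$. We sum the balance up to the last moving layer and apply the static inequality to the next one. This gives
\begin{equation}
\mu_n=\frac1{r_n^2}\Big[\mu_wR^2-\frac{\beta}{3d}(r_n^3-R^3)\Big]_+ , \label{stress}
\end{equation}
where $[a]_+=\max(a,0)$. In particular, $\mu_n$ is nonincreasing in $n$.

\section{Flow Rule and Similarity to the Experiment}
\label{sec:rule}

Each layer carries an agitation rate, or fluidity, $g_n=e^{u_n}$. The flow rule is
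\begin{equation}
s_n=\phi(\mu_n)\,g_n,\qquad Y(\mu_n)+G_n(u)=0, \label{rule}
\end{equation}
for $1\le n\le N$. The function $\phi$ is continuous and strictly increasing, with $\phi(0)=0$. The function $Y$ is $C^1$, strictly increasing and unbounded on $[0,\infty)$, with $Y(\mu_s)=0$ and $Y'(\mu_s)=1$ for some $\mu_s>0$. We fix a range $K$, take $N>2K$, and assume the following.

\begin{itemize}
\item[(R1)] \emph{Rate independence.} $G_n$ is a $C^2$ function of the differences $u_m-u_n$ with $|m-n|\le K$.

\item[(R2)] \emph{Cooperativity.} $\partial G_n/\partial u_m\ge0$ for $m\ne n$, with strict inequality for $m=n\pm1$. If either $u_{n\pm1}-u_n\to\infty$, then $G_n\to\infty$, uniformly in the other differences.

\item[(R3)] \emph{Bulk.} For $K<n\le N-K$, $G_n$ is one reflection-symmetric function $G$, with $G(0)=0$. Its value $H(q)$ on the profile $u_m=-qm$ increases strictly for $q>0$, and $H(q)=Eq^2+o(q^2)$ with $E>0$.

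\item[(R4)] \emph{Walls.} The $K$ functions at each wall do not depend on the cell size or load. At the wheel $Y(0)+G_n(0)<0$, and at the outer ring $G_n(0)\le0$. They are otherwise arbitrary.
\end{itemize}

Assumption (R4) says that unstressed grains do not agitate themselves and that the outer ring is not a weak surface. By (R2) and (R3), for $\mu\le\mu_s$ the equation
\begin{equation}
H(\kappa)=-Y(\mu)
\end{equation}
has one root $\kappa(\mu)\ge0$. The creep length $d/\kappa$ diverges as $(\mu_s-\mu)^{-1/2}$, as in the common nonlocal models \cite{bouzid}.

Let $a_j=a_{-j}$ be the derivative of $G$ with respect to $u_{n+j}$ at the uniform state. The two bulk constants are defined by
\begin{equation}
D=\sum_{j=1}^Kj^2a_j,\quad p=\frac DE,\quad A^2=Dp=Ep^2 .
\end{equation}

An example is $Y=\mu-\mu_s$ with
\begin{equation}
G=\sum_{0<|j|\le K}c_{|j|}\big[(g_{n+j}/g_n)^{1/p}-1\big], \label{example}
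\end{equation}
where $c_j\ge0$ and $c_1>0$. Hence every $p>0$ occurs. The case $K=p=1$, $c_1=A^2$, $\phi=\mu$ is the slow-flow limit of the fluidity model \cite{kh}, written for layers. Sums of expressions (\ref{example}) with different exponents are also allowed, and these are not linear in any power of $g$.

The description differs from the experiment of Ref.~\cite{source} in several ways:
\begin{itemize}
\item (R1)--(R4) are hypotheses on time averages. They are not derived from contact forces.
\item Density and spin are not separate fields, so Cosserat theories are not included.
\item Curvature is kept in Eqs.~(\ref{v}) and (\ref{stress}), but not in $G$.
\item The drag $f$ is the same in all moving layers. Velocity fluctuations will reduce the real drag in the slowest ones.
\item The packing fraction acts only through $P$. Effects of grain softness or of an interstitial liquid \cite{sasaki} are left out.
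\end{itemize}

\section{Steady state and shear band}
\label{sec:steady}

Two facts are used throughout. First, since $Y\ge Y(0)$, (R2) bounds the steps of any solution:
\begin{equation}
|q_n|\le C_0,\qquad q_n=u_n-u_{n+1}. \label{steps}
\end{equation}
The constant does not depend on the cell. Sequences of solutions, normalized at one layer, therefore have pointwise convergent subsequences.

Second, for two profiles with difference $\delta=u-u'$,
\begin{equation}
G_n(u)-G_n(u')=\sum_{m\ne n}a_{nm}(\delta_m-\delta_n)\equiv(L\delta)_n , \label{L}
\end{equation}
where $a_{nm}=\int_0^1\partial_mG_n(u'+t\delta)\,dt\ge0$. If both profiles obey (\ref{steps}), then $a_{nm}\le\bar a$ and $a_{n,n\pm1}\ge\underline a>0$, with fixed constants.

This gives a \emph{maximum principle}. At a maximum of $\delta$ one has $L\delta\le0$. If $L\delta\ge0$ everywhere and $\delta$ attains its maximum, the maximum spreads from neighbor to neighbor, so $\delta$ is constant.

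\subsection{Existence and uniqueness}

\begin{result}\label{r1}
Equations (\ref{stress}) and (\ref{rule}) have exactly one solution $(\mu_w,u)$, up to a constant added to $u$. It depends continuously on $\beta$. The wall stress $\mu_w$ increases strictly with $\beta$, and $\mu_w>\beta$.
\end{result}

\begin{proof}
Fix a stress profile and put $C=\max_n|Y(\mu_n)+G_n(0)|$. For $\eta>0$, the expression $\eta u_n-Y(\mu_n)-G_n(u)$ is nonnegative on the face $u_n=C/\eta$ of the cube $|u_m|\le C/\eta$, and nonpositive on the opposite face. By the Poincar\'e--Miranda theorem, these $N$ expressions have a common zero. Its steps are bounded independently of $\eta$, by (R2). Letting $\eta\to0$ along a subsequence gives a profile and a number $\lambda$ with
\[
Y(\mu_n)+G_n(u)=\lambda\quad\text{for all }n .
\]

For two stress profiles, $\lambda-\lambda'=Y(\mu_n)-Y(\mu_n')+(L\delta)_n$. Evaluation at the extrema of $\delta$ gives $|\lambda-\lambda'|\le\max_n|Y(\mu_n)-Y(\mu'_n)|$. It also gives $\lambda\ge\lambda'$ if $\mu\ge\mu'$ everywhere. If in addition $\lambda=\lambda'$, then $L\delta\le0$, so $\delta$ is constant and $\mu=\mu'$. Thus $\lambda$ is a continuous, strictly increasing function of the stress profile, and $u$ is unique up to a constant.

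When $\mu_n\equiv0$, evaluation at the maximum of $u$ gives $\lambda<0$. As $\mu_w\to\infty$, evaluation at the minimum gives $\lambda\to\infty$. So $\lambda=0$ for exactly one $\mu_w$. There $\mu_1>0$, which requires $\mu_w>\beta$. Raising $\beta$ lowers the profile (\ref{stress}), so $\mu_w$ must rise. Finally, $q$ and hence $\mu_1$ are bounded, so continuity follows from uniqueness.
\end{proof}

\subsection{Shape of the velocity profile}

In the rest of this section and in Sec.~\ref{sec:wheel}, we let $\sigma\to0$ with $r_N\ge2R$. The ratio of the two terms in Eq.~(\ref{sigma}) is unrestricted. Define
\begin{equation}
\epsilon=\Big(\frac{\sigma}{A^2}\Big)^{1/3}=\frac d\ell,\qquad
z_\sigma=\frac{\mu_s-\mu_w}{A^2\epsilon^2}.
\end{equation}
Note that $N\epsilon\to\infty$.

\begin{result}\label{r2}
If $z_\sigma$ tends to a finite limit $z$, then $z\ge z_D$ and
\begin{equation}
\max_n\big|v_n/v_1-V_{p,z}(\epsilon n)\big|\to0 . \label{limit}
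\end{equation}
This holds even if the law at the wheel varies with $\sigma$, provided $C_0$ stays bounded.
\end{result}

The wheel thus affects the limiting shape only through the torque. For large $x$, $-\ln V_{p,z}\sim\frac23p\,x^{3/2}$, which lies between exponential and Gaussian decay. The proof takes the next two subsections.

\subsection{Creep under uniform stress}

\begin{lemma}\label{l1}
Let a profile on all integers solve $Y(\mu)+G=0$, with $\mu$ constant. Then the constant sequences $\sup q$ and $\inf q$ are limits of translates of $q$, and both satisfy $H(q)=-Y(\mu)$. In particular $\mu\le\mu_s$, and $q\equiv0$ if $\mu=\mu_s$.
\end{lemma}

\begin{proof}
Translate to layers where $q_n\to\sup q$ and take a limit. The limit is a solution whose steps attain their maximum. These steps are the difference of two solutions, namely the profile and its shift. So $Lq=0$, and they are constant. The infimum is treated in the same way.
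\end{proof}

By (\ref{steps}), the rule at layer $K+1$ keeps $\mu_w$ bounded. Hence $\mu_n-\mu_{n+1}=O(\sigma)$ uniformly in $n$. Applying Lemma~\ref{l1} around layers with $n\to\infty$ and $\sigma n\to0$ shows that $\limsup\mu_w\le\mu_s$.

\begin{lemma}\label{l2}
There is $\gamma_0>0$ such that the following holds for small $\sigma$. If $n_1>K$, $0\le\gamma\le\gamma_0$ and $H(\gamma)<-Y(\mu_{n_1})$, then for all $n\ge n_1$
\[
u_n+\gamma n\le\max_{n_1-K\le m<n_1}(u_m+\gamma m).
\]
\end{lemma}

\begin{proof}
The profile $u'_m=-\gamma m$ has $Y(\mu_n)+G_n(u')<0$ for all $n\ge n_1$. In the bulk, this follows from the hypothesis. At the outer ring, it follows from $G_n(u')\le C\gamma_0$ and $\mu_n\le\mu_s/2$. If the claim failed, the maximum of $u-u'$ over $m\ge n_1-K$ would lie at some $n\ge n_1$. There $G_n(u)\le G_n(u')$, which contradicts (\ref{rule}).
\end{proof}

These lemmas fix the decay far from both walls:
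\begin{equation}
q_n\to\kappa(\mu)\quad\text{if } n\to\infty,\ N-n\to\infty,\ \mu_n\to\mu . \label{far}
\end{equation}
Indeed, any limit profile around such layers has $\sup q$ and $\inf q$ in $\{\pm\kappa(\mu)\}$. This settles the case $\mu=\mu_s$. For $\mu<\mu_s$, the inequality of Lemma~\ref{l2} with $\gamma=0$ passes to all limits of translates. It excludes a linearly growing profile, and hence the value $-\kappa$.

\subsection{Slowly varying profiles}

\begin{lemma}\label{l3}
Let $k\to0$, and let $x=k(n-n_k)$ range over an open interval on which the bulk rule holds. Suppose that, locally uniformly, $q_n=O(k)$ and $-Y(\mu_n)/(A^2k^2)\to U(x)$ with $U$ continuous. Then along a subsequence, $y=q_n/(pk)$ converges locally uniformly to a solution of
\begin{equation}
y'=y^2-U . \label{riccati}
\end{equation}
\end{lemma}

\begin{proof}
Put $e_n=q_{n-1}-q_n$. Then
\[
u_{n+j}+u_{n-j}-2u_n=\sum_{|l|<j}(j-|l|)\,e_{n+l}.
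\]
Taylor expansion therefore gives
\[
G=(B*e)_n+Q_n+o(k^2),
\]
where $B_l=\sum_{j\ge1} a_j[j-|l|]_+$ and $Q_n=O(k^2)$ is the quadratic term. The Fourier transform of the kernel is
\[
\hat B(t)=\sum_{j=1}^Ka_j\frac{1-\cos jt}{1-\cos t}\ge a_1>0,\qquad \hat B(0)=D .
\]

The rule gives $B*e=O(k^2)$. Let $\vartheta(x)$ be a smooth cutoff. Since $e=O(k)$, we have $B*(\vartheta e)=\vartheta\,(B*e)+O(k^2)=O(k^2)$, supported on $O(1/k)$ layers. Parseval's identity then gives $\sum\vartheta^2e^2=O(k^3)$.

The linear interpolation of $y$ has slope $-e/(pk^2)$, so $\int y'^2dx$ is locally bounded. A subsequence of $y$ thus converges locally uniformly. It follows that $u_{n+j}-u_n=-jpky+o(k)$ and $Q_n/k^2\to Ep^2y^2$. Also $B*e/k^2\to-Dp\,y'$ as a distribution. Division by $A^2=Dp=Ep^2$ gives (\ref{riccati}).
\end{proof}

Now suppose that $\mu_w\to\mu_s$, and choose the scale
\[
k=\max\{\epsilon,\ |\mu_s-\mu_w|^{1/2}/A\}\to0 .
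\]
For $n=O(1/k)$, Eq.~(\ref{stress}) gives $\mu_n=\mu_w-\sigma n(1+o(1))$. Along a subsequence, therefore,
\begin{equation}
-\frac{Y(\mu_n)}{A^2k^2}\to\zeta+\alpha x,\qquad x=kn, \label{U}
\end{equation}
with $\alpha=\lim(\epsilon/k)^3$ and $\max(|\zeta|,\alpha)=1$.

\begin{lemma}\label{l4}
Suppose that $\mu_w\to\mu_s$.
(a) For each $X$, $n|q_n|$ stays bounded on $n\le X/k$.
(b) For each $\theta>0$ there are $n_0$ and $\eta>0$ such that, for small $\sigma$ and $n_0\le n\le\eta/k$,
\[
nq_n\le\theta,\qquad n|q_{n+1}-q_n|\le\theta .
\]
\end{lemma}

\begin{proof}
(a) Put $M=\lceil2X/k\rceil$. Let $\Lambda$ be the maximum of $\min(n,M-n)|q_n|$ over $n\le M$, attained at $n_*$, and let $k'=|q_{n_*}|$. Suppose that $\Lambda\to\infty$ along a subsequence. Then $n_*\ge\Lambda/C_0\to\infty$, so $k'\to0$ by (\ref{far}). Also $k'\ge\Lambda/M$, so $k/k'\to0$.

By maximality, $|q_n|\le2k'$ for $k'|n-n_*|\le\Lambda/2$. Lemma~\ref{l3} at scale $k'$ now gives a solution of $y'=y^2$ on the whole line with $|y(0)|=1/p$. This is impossible, because every nonzero solution has a pole.

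(b) Otherwise an inequality fails along a sequence with $n\to\infty$ and $kn\to0$. By (a), Lemma~\ref{l3} applies at scale $1/n$ on $(0,\infty)$, with $U=0$. The only solutions there are
\begin{equation}
y=-1/(x+c),\qquad 0\le c\le\infty . \label{free}
\end{equation}
They are nonpositive and continuous at $x=1$, which is a contradiction.
\end{proof}

By part (a), Lemma~\ref{l3} applies at scale $k$ on $(0,\infty)$. Write $y=-\psi'/\psi$ with $\psi(1)=1$. Along a subsequence, locally uniformly,
\begin{equation}
\frac{g_n}{g_{\lfloor1/k\rfloor}}\to\psi(x)^p,\qquad \psi''=(\zeta+\alpha x)\psi,\qquad\psi>0 . \label{psi}
\end{equation}
By Lemma~\ref{l2} with $\gamma=0$, $\psi$ is nonincreasing wherever $\zeta+\alpha x>0$.

\begin{proof}[Proof of Result~\ref{r2}]
Here $k/\epsilon$ has a finite limit, so we may use $x=\epsilon n$. Then $\psi''=(x+z)\psi$. Since $\psi$ is bounded at infinity, $\psi\propto\Ai(x+z)$, and positivity forces $z\ge z_D$.

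It remains to dominate the sum (\ref{v}). Near the wheel, Lemma~\ref{l4}(b) with $\theta=1/2$ and (\ref{steps}) bound the normalized fluidity by $Cx^{-1/2}$. Far from it, choose $X>0$ with $A^2(X+z)>E$. Lemma~\ref{l2} with $\gamma=\epsilon$ and $n_1=\lceil X/\epsilon\rceil$ gives the bound $Ce^{-x}$ for $x\ge X$. So the convergence (\ref{psi}) holds in $L^1(0,\infty)$.

The factors $\phi(\mu_m)r_{n-1}/r_m$ in (\ref{v}) are bounded, and they tend to $\phi(\mu_s)$ uniformly for bounded $\epsilon m$. This proves (\ref{limit}). The limit is the same along every subsequence.
\end{proof}

\section{Changing the Wheel}
\label{sec:wheel}

We now determine which torque a given wheel selects. A \emph{wall solution} is a pair $(\mu_*,w)$ with $0\le\mu_*\le\mu_s$ and $w_1=0$ that solves
\[
Y(\mu_*)+G_n(w)=0\quad\text{for all }n\ge1
\]
without an outer ring, and whose steps $q^w_n$ tend to $\kappa(\mu_*)$. It does not involve $R$, $P$ or $f$.

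\begin{result}\label{r3}
Every rule obeying (R1)--(R4) has exactly one wall solution. As $\sigma\to0$, exactly one of the following holds.

(i) Pinning wheel: $0<\mu_*<\mu_s$. Then $\mu_w\to\mu_*$ and
\[
\frac{v_n}{v_1}\to\frac{\sum_{m\ge n}e^{w_m}}{\sum_{m\ge1}e^{w_m}},
\]
which decays exponentially at the rate $\kappa(\mu_*)$.

(ii) Neutral wheel: $\mu_*=\mu_s$ and $nq_n^w\to0$. Then $z_\sigma\to z=z_N$.

(iii) Repelling wheel: $\mu_*=\mu_s$ and $nq_n^w\to-p$. Then $z_\sigma\to z=z_D$.

In cases (ii) and (iii), the profile obeys (\ref{limit}) and
\begin{equation}
\mu_w-\mu_s=|z|\,(A\sigma)^{2/3}(1+o(1)). \label{torque}
\end{equation}
\end{result}

\begin{table}[tb]
\begin{tabular}{|l||c|c|c|}
\hline
Wheel & $\mu_w-\mu_s$ & Width & Shear rate\\
\hline\hline
pinning & $\mu_*-\mu_s$ & $d/\kappa$ & exponential tail\\
neutral & $1.019(A\sigma)^{2/3}$ & $\ell$ & $\Ai(x+z_N)^p$\\
repelling & $2.338(A\sigma)^{2/3}$ & $\ell$ & $\Ai(x+z_D)^p$\\
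\hline
\end{tabular}
\caption{The three classes, to leading order in $\sigma$.}
\label{tab}
\end{table}

All three classes of Table~\ref{tab} occur. Take the fluidity model with $G_1=A^2(g_2/g_1-1-b)$ and $b>-\mu_s/A^2$. For $b\ge0$, the wall solution is $g_n=1+b(n-1)$. It is neutral for $b=0$ and repelling for $b>0$. For $b<0$, it is $g_n=(1-b)^{1-n}$, which is pinned with $\mu_*=\mu_s-A^2b^2/(1-b)$.

\subsection{The wall solution}

The proof of Result~\ref{r3} rests on a contraction estimate. Let $O_j$ be the maximum minus the minimum of $\delta$ over the layers $1,\dots,j$.

\begin{lemma}\label{l5}
Let $L$ be formed from two profiles obeying (\ref{steps}). Suppose that $|L\delta|\le J$ and $L\chi\ge1$ on $[1,j]$, with $\chi\ge0$. Then
\[
O_j\le(1-c_*)\,O_{j+K}+2J\max_{m\le j+K}\chi_m ,
\]
where $c_*=(\underline a/2K\bar a)^K$. If $J=0$, no $\chi$ is needed.
\end{lemma}

\begin{proof}
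The operator $L$ generates a random walk with jump rates $a_{nm}$. Start it at $n\le j$ and stop it when it leaves $[1,j]$. By Dynkin's formula, the mean exit time is at most $\max\chi$. By the same formula, $\delta_n$ differs from the mean exit value of $\delta$ by at most $J\max\chi$.

Before leaving, the walk visits a layer in $[j-K+1,j]$. From there it reaches $j+1$ by unit steps with probability at least $c_*$. For every $n$, the mean exit value is therefore $c_*\delta_{j+1}$ plus $1-c_*$ times an average of $\delta$ over $[j+1,j+K]$. Subtracting these expressions for two starting points gives the claim.
\end{proof}

A wall solution exists. Any subsequential limit of $(\mu_w,u_n-u_1)$ solves the half-line equation, and the argument for (\ref{far}), applied to its translates, gives $q_n^w\to\kappa(\mu_*)$.

To see that it is unique, take two wall solutions. If $\mu_*<\mu_*'$, then $\kappa>\kappa'$, so $\delta=w-w'$ tends to $-\infty$ and has a maximum. There $0\ge L\delta=Y(\mu_*')-Y(\mu_*)>0$, which is impossible. If $\mu_*=\mu_*'$, Lemma~\ref{l5} gives $O_j\le(1-c_*)^iO_{j+iK}$ for all $i$. Since $O_j$ grows at most linearly, $w=w'$.

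The whole family therefore converges: $\mu_w\to\mu_*$ and $u_n-u_1\to w_n$.

Suppose that $\mu_*<\mu_s$. Then $w$ has a maximum, at which $Y(\mu_*)+G_n(0)\ge0$. By (R3) and (R4), this gives $\mu_*>0$. Lemma~\ref{l2} with a small fixed $\gamma$ gives $g_n/g_1\le Ce^{-\gamma n}$. We can thus pass to the limit in (\ref{v}), which proves case (i).

\subsection{Unpinned wheels}

From now on $\mu_*=\mu_s$. The bounds of Lemma~\ref{l4} pass to $w$, so $t_n=-nq_n^w/p$ is bounded. We show that $t_n$ tends to $0$ or to $1$.

Apply Lemma~\ref{l3} to $w$ at scale $1/n$. All limits have the form (\ref{free}). Hence the limit points of $t_n$ lie in $[0,1]$, and uniformly for $n\le m\le3n$,
\[
t_m=\Psi(m/n,t_n)+o(1),\qquad \Psi(x,t)=\frac{xt}{1+(x-1)t}.
\]
The function $\Psi$ increases with $t$, and $\Psi(x,t)>t$ for $x>1$ and $0<t<1$.

Suppose that $\limsup t_n>\tau>0$. For large $n$, $t_n\ge\tau$ implies $t_{2n}\ge\tau$. So $t\ge\tau$ along a sequence $2^in$, and $t\ge\tau-o(1)$ in between. Thus $t_-=\liminf t_n$ is positive. Taking $n=\lfloor m/2\rfloor$ gives $t_-\ge\Psi(2,t_-)$, which forces $t_-=1$.

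The wheel is therefore neutral or repelling. Summing the steps gives
\begin{equation}
w_{\lfloor x/k\rfloor}-w_{\lfloor1/k\rfloor}\to
\begin{cases}0&\text{(neutral)},\\ p\ln x&\text{(repelling)}.\end{cases} \label{wlim}
\end{equation}

\subsection{Matching the wheel to the band}

Let $\delta=u-w$. Then $L\delta=-Y(\mu_n)=O(k^2)$ for $n\le1/k$. To use Lemma~\ref{l5}, we construct a function $\chi$ of quadratic growth.

In the bulk,
\[
(Lm^2)_n=2n\sum_j j\,a_{n,n+j}+\sum_j j^2a_{n,n+j}.
\]
Take $n_0\le n\le\eta/k$ as in Lemma~\ref{l4}(b), enlarging $n_0$ and reducing $\eta$ as needed. The last sum is then close to $2D$.

Every profile between $w$ and $u$ has local differences $\xi_l=-l\bar q+O(\theta/n)$, where $\bar q$ is its step at $n$. This step satisfies $\bar q=O(1/n)$ and $\bar q\le\theta/n$. Reflection symmetry gives $\sum_jj\,\partial_jG(0)=0$, and $\sum_{j,l}jl\,\partial_j\partial_lG(0)=H''(0)=2E$. Hence
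\[
\sum_jj\,\partial_jG(\xi)=-2E\bar q+O(\theta/n)+o(1/n)\ge-\frac{C\theta}{n}.
\]
For small $\theta$, it follows that $(Lm^2)_n\ge D$ on this range.

Near the wheel we use an exponential. For a large fixed $\Lambda$,
\[
(Le^{\Lambda m})_n\ge e^{\Lambda n}\big[\underline a(e^\Lambda-1)-K\bar a\big]\ge1 .
\]
With $C_1=\max\{1/D,e^{\Lambda(n_0+K)}\}$, put
\[
\chi_m=\max\big\{e^{\Lambda\min(m,n_0+K)},\ C_1(m^2-n_0^2)\big\}.
\]
At $n\le n_0$, $\chi$ equals the first entry, and at $n>n_0$ the second. At all other layers it is at least as large as that entry. Hence $L\chi\ge1$ for all $n\le\eta/k$, while $\chi_m\le Cm^2$.

Lemma~\ref{l5} now gives
\[
O_j\le(1-c_*)O_{j+K}+Ck^2j^2,\qquad j\le\eta/k .
\]
Iterate from $j=\lfloor x/k\rfloor$, with $x<\eta/2$, up to $\eta/k$. The final oscillation is $O(1/k)$ by (\ref{steps}), and its coefficient is exponentially small in $1/k$. Therefore $O_j\le C'x^2+o(1)$.

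Combining this with (\ref{psi}) and (\ref{wlim}), we find as $x\to0$ that
\[
\psi\propto1+O(x^2)\quad\text{or}\quad\psi\propto x\,(1+O(x^2)).
\]
So $\psi'(0)=0$ for a neutral wheel, and $\psi(0)=0$ for a repelling one.

If $\alpha=0$ in (\ref{U}), then $\zeta=\pm1$. For $\zeta=-1$, $\psi$ is a multiple of $\cos x$ or $\sin x$, and is not positive. For $\zeta=1$, it is a multiple of $\cosh x$ or $\sinh x$, and increases although $\zeta>0$. Both cases are excluded.

Thus $\alpha>0$, and $z_\sigma$ has a finite limit $z$ along the subsequence. As in Result~\ref{r2}, $\psi\propto\Ai(x+z)$ in the variable $x=\epsilon n$, with $z\ge z_D$. On $[z_D,\infty)$, the only zero of $\Ai'$ is $z_N$ and the only zero of $\Ai$ is $z_D$. Every subsequence therefore gives the same $z$. This completes the proof of Result~\ref{r3}. \hfill$\square$

\section{Changing the Packing Fraction}
\label{sec:nu}

At fixed volume, adding grains raises $P$. We take this as given and use $P$ as the control parameter. For an unpinned wheel and small $\sigma$, Result~\ref{r3} gives the width
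\begin{equation}
\ell=\Big(\frac{A^2d^2R}{2\mu_s}\Big)^{1/3}\Big(1+\frac{P_\times}{P}\Big)^{-1/3},\quad
P_\times=\frac{fR}{2\mu_s}. \label{width}
\end{equation}
It is nearly independent of density for $P\gg P_\times$, and has fallen by only about 21\% at $P=P_\times$.

\subsection{Velocity at the wheel}

The amplitude of the flow requires one more assumption, a slip law. Artoni and Richard \cite{artoni} found that wall friction is a function of the ratio of slip velocity to velocity fluctuations. These fluctuations scale as $gd$ \cite{zhang}. Following them, we assume
\begin{equation}
\Omega R-v_1=d\,g_1\Gamma(\mu_w). \label{slip}
\end{equation}
Here $\Gamma$ is positive and continuous on $(0,\mu_W)$, and diverges at the sliding friction $\mu_W$ of the wheel. As in (\ref{rule}), sliding is not itself a source of agitation. We suppose that the wheel can drive the flow without bottom friction, that is, $\mu_w<\mu_W$ at $\beta=0$.

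\begin{result}\label{r4}
In a cell of any size, $v_n/(\Omega R)$ is independent of $\Omega$ and has the following properties.

(a) If $f=0$, it is independent of $P$, and all layers move.

(b) If $f>0$, a flow exists exactly for $P>P_c=fd/\beta_c$, where $\beta_c$ is the unique root of $\mu_w(\beta)=\mu_W$. As $P\downarrow P_c$, $v_1/(\Omega R)$ tends continuously to zero, while the shape $v_n/v_1$ has a limit.

(c) If $f>0$ and $P>P_c$, layer $n$ moves exactly when
\[
r_n<r_*=(R^3+3\mu_wPR^2/f)^{1/3}.
\]

(d) Suppose also that $K=1$, $\phi=\mu$, and $\Gamma(\mu)/\mu$ is nondecreasing. Then, for $f>0$ and $P>P_c$, $v_1/(\Omega R)$ increases strictly with $P$, and every $v_n/v_1$ is nondecreasing in $P$.
\end{result}

\begin{proof}
By (\ref{v}), $v_1=d\,g_1\phi(\mu_1)W$, where $W=\sum_n(R/r_n)s_n/s_1$. If $\mu_w<\mu_W$, Eq.~(\ref{slip}) fixes the free constant in $u$ and gives
\begin{equation}
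\frac{v_1}{\Omega R}=\frac{W}{W+\Gamma(\mu_w)/\phi(\mu_1)} . \label{amp}
\end{equation}
Otherwise it cannot be satisfied. By Result~\ref{r1}, $W$, $\mu_1$, $\mu_w$ and the shape are continuous functions of $\beta$, and $\mu_w$ increases strictly and without bound. Together with (\ref{stress}), this proves (a)--(c).

For (d), let primes denote the solution at $\beta'>\beta$. The difference of the two expressions inside the bracket of (\ref{stress}) decreases with $n$. So $\mu'_n\ge\mu_n$ up to some layer $m$, and $\mu_n'\le\mu_n$ beyond it. With $\delta=u'-u$ and $\Delta_n=\delta_{n+1}-\delta_n$,
\[
a_{n,n+1}\Delta_n-a_{n,n-1}\Delta_{n-1}=Y(\mu_n)-Y(\mu'_n),
\]
where one term on the left is absent at $n=1$ and at $n=N$. Induction upward from $n=1$ to $m$, and downward from $n=N$ to $m+1$, gives $\Delta_n\le0$ for all $n$. Thus $g_n'/g_n$ is nonincreasing.

Next, $\beta'/\mu_w'>\beta/\mu_w$. Otherwise $\mu'\ge\mu$ everywhere with $\mu_1'>\mu_1$, which contradicts $\lambda=\lambda'=0$. By (\ref{stress}), $\mu_n'/\mu_n$ is then nonincreasing where $\mu_n>0$, and $\mu_n'=0$ elsewhere. Also $\mu_w'/\mu_1'>\mu_w/\mu_1$.

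Hence $s_n'/s_n$ is nonincreasing. This gives $W'\le W$. It also shows that the share of $\sum_ms_m/r_m$ carried by the layers $m\ge n$ cannot rise, so $v_n'/v_1'\le v_n/v_1$. Finally, $\Gamma(\mu_w)/\mu_1$ is the product of $\Gamma(\mu_w)/\mu_w$ and $\mu_w/\mu_1$, and increases strictly with $\beta$. The claim follows from (\ref{amp}).
\end{proof}

\subsection{Comparison with published values}

The estimates in this subsection only check orders of magnitude.

The cell of Ref.~\cite{source} has $d=0.742$\,cm and $R=10.32$\,cm \cite{latzel00}. We borrow $\mu_s=0.26$ \cite{koval}, and $A\approx0.9$ with $p=1$ \cite{liu}, from other disk systems. For $P\gg P_\times$, Eq.~(\ref{width}) gives $\ell\approx2.8d$.

From tabulated Airy integrals, $V_{1,z}$ falls to $1/10$ at $x\approx2.15$ for a neutral wheel and at $x\approx3.14$ for a repelling one. These distances are about $6d$ and $9d$, compared with the 5--6 diameters inferred from density profiles in Ref.~\cite{source}. Since $\epsilon\approx0.36$ is not small, this does not identify the class. At $R=50d$, Koval \emph{et al.} \cite{koval} found $\mu_w\approx\mu_s$. That corresponds to $z_\sigma\approx0$, an intermediate value covered by Result~\ref{r2} rather than by Table~\ref{tab}.

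For disks of height $6$\,mm and density $1060$\,kg/m$^3$ at packing fraction $0.8$, a bottom friction coefficient $\mu_b$ gives $f\approx50\mu_b$\,N/m$^2$ and $P_\times\approx10\mu_b$\,N/m. A rough pressure scale is the contact stiffness, $352$\,N/m, times the width $0.016$ of the flowing range of packing fractions. This is about $6$\,N/m.

The simulations of Ref.~\cite{source} used $\mu_b=2\times10^{-5}$, so $P_\times\approx2\times10^{-4}$\,N/m. They were effectively in case (a). An illustrative laboratory value $\mu_b=0.1$ gives $P_\times\approx1$\,N/m, inside the range studied. Cases (b)--(d) then give a vanishing amplitude and a drop at the outer edge, as seen in the experiment.

\section{Summary}

For every flow rule obeying (R1)--(R4), the steady Couette state is unique up to its overall speed. At small stress gradient, any wheel is pinning, neutral or repelling. In the last two classes, the profile, the width and the torque are given by Eqs.~(\ref{V}), (\ref{width}) and (\ref{torque}), prefactors included. The range and nonlinearity of the rule survive only in $A$ and $p$, and the wall law only in the choice between two numbers.

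With the slip law (\ref{slip}), bottom friction is the only source of density dependence in these models. It produces a critical pressure proportional to $f$, at which the velocity vanishes continuously, and it stops the flow beyond $r_*$.

\section{Conclusion and Outlook}

Agreement between a model and one measured shear band is weak evidence for that model, because a whole class of rules gives the same band. Varying $R$ or $f/P$ is a sharper test. Both must act through $\sigma$ at leading order, and a width that keeps growing with an exponent other than $1/3$ would rule out all the rules considered here at once. A measured $p\ne1$ would rule out the fluidity model but leave the class intact.

The results have limits. We have not bounded the error at finite $\sigma$, which matters for existing cells. The weak density dependence in the simulations of Ref.~\cite{source} is not explained, and neither are the alternating spins. Bottom friction is shown to be sufficient for the two discrepancies within these models, but not to be their only cause in the laboratory. Repeating the simulations with a realistic $\mu_b$ would test this.

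\end{document}
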